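\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tb}{\underline{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\scri}{\mathcal{I}^{+}}
\newcommand{\wo}{\mathring{w}}
\newcommand{\oo}{\mathring{\omega}}
\newcommand{\muo}{\mathring{\mu}}
\newcommand{\Do}{\mathring{\mathcal{D}}}

\title{Numerical Relativity and the Bondi Charges at Finite Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

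\begin{abstract}
\noindent
The energy-momentum and angular momentum of a radiating system are defined
at null infinity, whereas a typical numerical evolution stops at a finite
radius $R$. Recipes for passing from one to the other have been given by
\citet{DS09} and \citet{Helfer10}, among others. They do not say how large
the error is, or how small it could be made.

We answer both questions in the full nonlinear vacuum theory. From the metric
and its first derivatives on one sphere, in any chart, we construct two
surface integrals. When the Weyl tensor peels they give the Bondi
four-momentum with error $O(R^{-3})$, and the angular momentum and centre of
mass with error $O(R^{-2})$. The sphere need not be nearly round. If null
infinity is smooth, $k$ derivatives reduce the errors to $O(R^{-k-2})$ and
$O(R^{-k-1})$. If peeling fails, with $\Psi_0=O(r^{-2-p})$ and $1<p<3$, they
are $O(R^{-p})$ and $O(R^{1-p})$. We prove that no recipe using the same data
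can improve any of these exponents.
\end{abstract}

\section{Introduction and motivation}
\label{sec:intro}

The mass of a radiating system is defined in one place and computed in
another. We begin with the definition. \citet{BVM62}, \citet{Sachs62} and
\citet{NU62} showed that every cut of future null infinity $\scri$ carries an
energy-momentum. It is read off from asymptotic expansions along the outgoing
null hypersurface which ends on the cut. Deeper terms in these expansions give
an angular momentum and a centre of mass \citep{DrSt84}. We shall call these
ten numbers the \emph{Bondi charges}.

The computation is usually done on a sphere $S$ of large but finite radius
$R$, in a chart selected to keep the evolution stable. \citet{DS09} attacked
the mismatch directly. They expanded the numerical metric in powers of
$R^{-1}$, built an approximate Bondi chart from the first two coefficients,
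and obtained recipes for the news function, the Bondi mass and its rate of
decrease. Their mass formula needs the ``outgoing radiation condition'',
without which they found $\Psi_0=O(r^{-4})$ in place of the peeling behaviour
$O(r^{-5})$. The leading term of $\Psi_1$, and with it the angular momentum,
lay beyond their data. Like the momentum formula of \citet{GLM08}, their
recipes concern the limit $R\to\infty$.

The work closest to ours is that of \citet{Helfer10}. He replaced the true
outgoing null hypersurface from $S$ by a fictitious one on which $\Psi_0=0$,
and integrated along it, to first order in the ratio of shear to expansion
where necessary. This gives gauge-invariant estimates of the energy-momentum
and of a twistorial angular momentum. He left open how these are related to
the charges of the physical space-time, and cautioned that the approximation
might be poor for wrinkled spheres.

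One might instead use a quasi-local energy; see \citet{Szab09} for a review.
Several are known to have the Bondi limit \citep{BLY97,CWY11}, but we know of
none, computable from $S$ alone, which has been shown to approach it faster
than $R^{-1}$ in a general radiating space-time. The expression of
\citet{DM91}, for instance, has an $R^{-1}$ term \citep{Szab01}. That of
\citet{LV83} uses spinors which are fixed at $\scri$, and so cannot be
evaluated from $S$. Finally one can evolve the exterior by characteristic
methods. This needs the history of a whole worldtube, as well as a guess for
the data on the first null hypersurface \citep{DaRe26}.

An elementary example shows what can go wrong. In Minkowski space-time let the
numerical radial coordinate be slightly rippled, so that $S$ is $t=0$,
$r=R+\epsilon(x^A)$. The Hawking energy of $S$ is
\begin{equation}
  -\frac{1}{16\pi R}\oint
  \big|D_AD_B\epsilon-\half q_{AB}D^2\epsilon\big|^2\,d\Omega+O(R^{-2}),
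\end{equation}
where $q$, $D$ and $d\Omega$ refer to the unit sphere, although there is no
gravitational field at all. Nor is roundness a cure, for the Brown-York energy
of a round sphere in the Schwarzschild space-time is $M+M^2/2R+\ldots$. We
would like a formula which is exact in both cases, and whose error in general
is no larger than our ignorance of the exterior forces it to be.

In this paper we construct such formulae. Section \ref{sec:data} describes the
data and the assumptions, and section \ref{sec:cone} the geometry of the
outgoing cone. When peeling holds, the unknown $\Psi_0$ changes that geometry
by a relative amount $R^{-3}$. Dimensional analysis then suggests errors
$R^{-2}$ in the mass and $R^{-1}$ in the angular momentum. In sections
\ref{sec:momentum} and \ref{sec:angular} we show that two conservation laws
gain one more power in each case, giving $O(R^{-3})$ and $O(R^{-2})$. The same
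proofs give $O(R^{-p})$ and $O(R^{1-p})$ if $\Psi_0=O(r^{-2-p})$, so that the
outgoing radiation condition is not needed. Section \ref{sec:best} shows that
each further derivative of the metric gains one further power, and that all
these orders are the best possible. Section \ref{sec:numrec} states the
recipes in the variables of a $3+1$ evolution.

Three ingredients are borrowed. The idea of reading the conformal structure of
infinity from the optical scalars of $S$ is Helfer's. The conservation law for
energy-momentum is that of \citet{LV83}. The one for angular momentum starts
from the equation of \citet{Damour82} for the torsion of a null hypersurface,
whose asymptotic value was used as an angular momentum by \citet{Rizzi98}. The
new results are the error estimates for the explicit integrals
\eqref{eq:Ptilde} and \eqref{eq:Jtilde}, and the matching lower bounds.

\section{The numerical data}
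\label{sec:data}

We use signature $(-,+,+,+)$ and $G=c=1$. Let $(T,R,\Theta,\Phi)$ be the
numerical chart, and $S$ a sphere on which $T$ and $R$ are constant. Choose
future null normals $l$ (outgoing) and $n$ with $g(l,n)=-2$. Let $\gamma$ be
the induced metric, with area element $dA$ and Gauss curvature $K$. For $X$
tangent to $S$ write
\begin{equation}
  \nabla_X l=\chi X-\zeta(X)\,l .
\end{equation}
Here $\chi$ is a symmetric endomorphism, whose trace $\theta$ is the outgoing
expansion, and the one-form $\zeta$ is the torsion. Let $\tb$ be the expansion
of $n$. The set $(\gamma,\chi,\zeta,\tb)$ is found from $g_{ab}$ and
$g_{ab,c}$ on $S$, and we suppose that it can be differentiated tangentially.
Under a rescaling $l\to al$, $n\to n/a$ we have $\chi\to a\chi$,
$\tb\to\tb/a$ and $\zeta\to\zeta-d\log a$. Put
\begin{equation}
  \label{eq:beta}
  h=\dv\chi-d\theta,\qquad \beta=(\theta-\chi)\zeta-h .
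\end{equation}
By the Codazzi equation the one-form $\beta$ is equivalent to $\Psi_1$.

The outgoing null geodesics normal to $S$ rule a hypersurface $\cN$, the
\emph{cone}. We suppose that it is smooth, future complete and in vacuum. Its
generators are labelled by points $x^A$ of the unit sphere, and $l=\partial_r$
with $r$ affine. Let $\alpha$ be the tidal endomorphism $X\mapsto R(X,l)l$. It
is symmetric and trace-free, and is equivalent to $\Psi_0$.

We write $O(\cdot)$ for a bound on the components of a field in a fixed atlas
of the sphere, \emph{and on each of their derivatives} under $\partial_A$ and
$r\partial_r$. The constants may depend on the order of the derivative, but
not on $r$, on the large number $R$, or on the parameter $\eps$ below. Fix $p$
with $1<p\leqslant3$, and let $p'=\half(1+p)$. Our assumption is that, on the
level sets of $r$,
\begin{equation}
  \label{eq:H}
  \begin{gathered}
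    \gamma=r^2q+rC+o(r),\qquad
    \tb=-\frac2r+\frac{4m-D^AD^BC_{AB}}{r^2}+O(r^{-1-p'}),\\
    \alpha^A{}_B=O(\eps r^{-2-p}),\qquad \beta_A=O(r^{-1-p'}),
  \end{gathered}
\end{equation}
where the trace-free shear $C_{AB}(x)$ and the mass aspect $m(x)$ are $O(1)$.
The sphere $S$ is to be a graph
\begin{equation}
  \label{eq:graph}
  r=r_S(x),\qquad r_S=O(R),\qquad r_S^{-1}=O(R^{-1}).
\end{equation}
The parameter $0\leqslant\eps\leqslant1$ is needed only for the lower bounds,
and may otherwise be set to one. For $p=3$ the second line of \eqref{eq:H} is
peeling, $\Psi_0=O(r^{-5})$ and $\Psi_1=O(r^{-4})$. The value $p=2$ is the
fall-off which \citet{DS09} found without the outgoing radiation condition.
We speak of the \emph{smooth case} if $p=3$ and $r^{-2}\gamma$, $\zeta$, $\tb$
are smooth functions of $(r^{-1},x)$, with derivatives bounded uniformly in
$R$.

Let $f$ be a combination of the constant function and the three direction
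cosines. Let $Y$ be a conformal Killing vector of $q$, and
$\psi=\half D_AY^A$. The Bondi charges are
\begin{equation}
  \label{eq:charges}
  P[f]=\frac1{4\pi}\oint fm\,d\Omega,\qquad
  J[Y]=\frac1{8\pi}\lim_{r\to\infty}\oint\big(\zeta(Y)+\psi\big)\,dA .
\end{equation}
The existence of the limit is proved in section \ref{sec:angular}. Appendix
\ref{sec:appa} checks that for a smooth $\scri$ these are the Bondi
four-momentum and the Dray-Streubel charges of the cut. The labelling of the
generators is determined up to a Lorentz transformation. We fix it by marking
three points of $S$ and assigning to them three given points of the unit
sphere, and we suppose that \eqref{eq:H} holds in this frame.

These assumptions ask little of the numerical chart. Suppose that the
space-time has a smooth $\scri$. Suppose too that in some Bondi-Sachs chart
the extraction spheres have retarded time $U(x)$ and area radius $RV(x)$, with
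$U$ and $\log V$ of order $O(1)$, and that the marked points stay apart. In
the conformally rescaled metric the spheres form a bounded family, at distance
$O(R^{-1})$ from $\scri$, whose outgoing normals are uniformly transverse to
$\scri$. Geodesics depend smoothly on their data, so the cones end on a
bounded family of cuts. Supertranslating each cut to $u=0$ gives Bondi-Sachs
expansions with uniform bounds, and we are in the smooth case. Nothing has
been assumed about the chart away from $S$, so gauge waves of any speed are
allowed. Since $V$ need not be constant, $S$ may differ from a round sphere by
a fixed fraction of its radius.

\section{The outgoing cone}
\label{sec:cone}

Let $s$ be any affine parameter, with $l=\partial_s$. On its level sets the
vacuum constraints are \citep{CK93,CP14}
\begin{equation}
  \label{eq:constraints}
  \begin{gathered}
    \partial_s(\theta\,dA)=2\det\chi\,dA,\qquad
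    \partial_s(\zeta\,dA)=h\,dA,\\
    \partial_s(\tb\,dA)=2\big(|\zeta|^2-\dv\zeta-K\big)\,dA .
  \end{gathered}
\end{equation}
Choose an orthonormal coframe $(e^1,e^2)$, parallel along the generators, and
put $e=e^1+ie^2$. Endomorphisms act on such a pair through their frame
components. Then
\begin{equation}
  \label{eq:jacobi}
  w:=\partial_se=\chi e=\half\theta e+\sigma\bar e,\qquad
  \partial_sw=-\alpha e ,
\end{equation}
which defines $\sigma$. The form $w$ is an orthonormal coframe for the
\emph{third fundamental form} $\gamma(\chi\,\cdot,\chi\,\cdot)$. We denote
this metric by $\chi^2$, and its area element by $d\tilde A=\det\chi\,dA$. On
a section let $de=i\omega\wedge e$, so that $d\omega=K\,dA$. Writing out the
curl of $\chi$, and then using \eqref{eq:beta}, gives
\begin{equation}
  \label{eq:codazzi}
  dw-i\omega\wedge w=-h\wedge e,\qquad
  dw+(\zeta-i\omega)\wedge w=\beta\wedge e .
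\end{equation}

Now take $l=\partial_r$. By \eqref{eq:H} and \eqref{eq:jacobi}, $w$ tends to
an orthonormal coframe $\wo$ of $q$, with connection form $\oo$ say, and
\[
  e=(r+\half C)\wo-\int_r^\infty(r'-r)\,\alpha e\,dr' .
\]
For large $R$ this equation, and its derivatives, can be solved by iteration.
With $B=\chi^{-1}$ the result is
\begin{equation}
  \label{eq:est}
  w=\wo+O(\eps r^{-p}),\qquad B=r+\half C+O(\eps r^{1-p}),\qquad
  d\tilde A=d\Omega+O(\eps r^{-1-p}).
\end{equation}
The last estimate gains a power because
$\partial_r\,d\tilde A=-\tr(\alpha B)\,d\tilde A$ and $\alpha$ is trace-free.
Substitution in \eqref{eq:beta} shows that on the level sets of $r$
\begin{equation}
  \label{eq:zeta}
  \zeta=-\frac{c}{2r}+O(r^{-p'}),\qquad c_A=D^BC_{AB}.
\end{equation}

The fields $e$, $w$, $\chi$ and $\alpha$ do not depend on the choice of
section. On a graph $r=\varrho(x)$ the tangents become $X+X(\varrho)l$ and the
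second normal becomes $n+2\nabla\varrho+|\nabla\varrho|^2l$, so that
\begin{equation}
  \label{eq:tilt}
  \begin{gathered}
    \zeta\to\zeta+\chi\,d\varrho,\qquad \beta\to\beta+\alpha\,d\varrho,\\
    \tb\to\tb+2\Delta\varrho-4\zeta(\nabla\varrho)+\theta|\nabla\varrho|^2
    -4\gamma(\chi\nabla\varrho,\nabla\varrho).
  \end{gathered}
\end{equation}
Hence on any graph obeying \eqref{eq:graph}, with $R$ or a larger number, we
have $\zeta=O(1)$, $\tb=O(r^{-1})$ and $\beta=O(r^{-1-p'})$. Put
$\Gamma=\zeta-i(\omega-\oo)$. On such a graph \eqref{eq:codazzi} gives
\begin{equation}
  \label{eq:Gamma}
  \Gamma\wedge w=\beta\wedge e-(d-i\oo\wedge)(w-\wo)=O(r^{-p'}).
\end{equation}

We shall compare $S$ with a distant section $S_1$, on which $r=s_1+O(1)$. It
may be a level set of $r$ or of the area radius. The two are joined by the
sections $r=r_S+as$, $0\leqslant s\leqslant s_1$, where
$a=(r|_{S_1}-r_S)/s_1$. These are level sets of an affine parameter, so
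\eqref{eq:constraints} applies to them after $l$ is rescaled by $a$. On them
$r$ is comparable with $R+s$. As $s_1\to\infty$ the factor $a$ tends to one
with all its derivatives, and so the rescaling disturbs none of the bounds
which we use.

Finally we need a substitute for the Bondi frame which can be computed on $S$.
The uniformization theorem gives a function $a>0$ and an
orientation-preserving diffeomorphism $F$ from $S$ to the unit sphere with
\begin{equation}
  \label{eq:unif}
  a^2\chi^2=F^*q .
\end{equation}
They are unique if $F$ sends the marked points to their assigned positions.
The derivative of $(F,a)\mapsto a^{-2}F^*q$ at $(\mathrm{id},1)$ is
$(Z,\dot a)\mapsto\Lie_Zq-2\dot aq$. Its trace-free part is the Cauchy-Riemann
operator on the tangent bundle of the sphere, which is onto and has the
conformal Killing vectors as kernel. So the derivative is an isomorphism of
H\"older spaces when $Z$ is required to vanish at three points. By the inverse
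function theorem $(F,a)$ depends smoothly on $\chi^2$ near $q$, and
\eqref{eq:est} gives
\begin{equation}
  \label{eq:close}
  F=\mathrm{id}+O(\eps R^{-p}),\qquad a=1+O(\eps R^{-p}).
\end{equation}
We call $al$, for which $\chi^2$ is a unit sphere metric, the
\emph{normalized} null normal. It does not depend on the scaling of $l$ with
which one starts.

\section{The energy-momentum}
\label{sec:momentum}

Let $\lambda$ be a field of spin and boost weight one half. This means that
$\lambda\to a^{1/2}e^{i\phi/2}\lambda$ when $l$ is rescaled by $a$ and the
coframe is rotated through $\phi$. On any section define $\mu$ and $\eta$ by
\begin{equation}
  \label{eq:Dlambda}
  \cD\lambda:=d\lambda+\half(\zeta-i\omega)\lambda=\mu w+\eta\bar e ,
\end{equation}
and set
\begin{equation}
  \label{eq:Q}
  Q(\lambda)=\frac1{16\pi}\oint\big(\tb|\lambda|^2+4\theta|\mu|^2\big)\,dA .
\end{equation}
This is invariant under rescalings and rotations. Let $Q(\lambda,\delta)$ be
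the associated Hermitian form. If $\lambda$ is constant along the generators
then
\begin{equation}
  \label{eq:LV}
  \frac{dQ(\lambda)}{ds}=\frac1{2\pi}\oint|\eta|^2\,dA .
\end{equation}
This is the identity of \citet{LV83}. Appendix \ref{sec:appa} derives it from
\eqref{eq:constraints} in our notation.

The fields which describe translations are the spin one half harmonics. In a
stereographic coordinate $z$, with $\wo=2dz/(1+|z|^2)$, they are
$\lambda=(c_0+c_1z)(1+|z|^2)^{-1/2}$. Let $\Do$ be the covariant derivative
defined by $\oo$, so that $\Do\lambda=d\lambda-\half i\oo\lambda$. With
$\muo=\half(c_1-c_0\bar z)(1+|z|^2)^{-1/2}$ one checks that
\begin{equation}
  \label{eq:harmonic}
  \Do\lambda=\muo\wo,\qquad \Do\muo=-\tfrac14\lambda\overline{\wo},\qquad
  4|\muo|^2=f^* ,
\end{equation}
where $f=|\lambda|^2$ and $f^*$ is the value of $f$ at the antipodal point.
These $f$ span the space used in \eqref{eq:charges}. From now on $\lambda$ is
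such a harmonic, and $\delta=O(1)$ is any field of the same weights. Both are
constant along the generators.

We first find the limit of $Q(\lambda,\delta)$ on the level sets of $r$. An
integration by parts gives
\begin{equation}
  \label{eq:byparts}
  16\pi Q(\lambda,\delta)=\oint\bar\delta\,
  \big(\tb\lambda\,dA+4i\,\cD\mu\wedge e\big),\qquad
  \cD\mu=d\mu-\half(\zeta-i\omega)\mu .
\end{equation}
Define $\xi=O(r^{-1})$ by $2\xi\wo=\zeta+i{*\zeta}$, where $*$ is the Hodge
dual of $q$. The real part of $\Gamma$ is $\zeta$, so \eqref{eq:Gamma} implies
$\Gamma=2\xi\wo+O(r^{-p'})$. Since $\cD\lambda=\Do\lambda+\half\Gamma\lambda$
and $\cD\mu=\Do\mu-\half\Gamma\mu$, we find in turn
\[
  \mu=\muo+\xi\lambda+O(r^{-p'}),\qquad
  \cD\mu=\lambda\big(\Do\xi-\tfrac14\overline{\wo}\big)+O(r^{-p'}).
\]
Now $C\wo$ is a multiple of $\overline{\wo}$, and $p'>1$. Using
\eqref{eq:zeta} we obtain
\[
  4i\,\cD\mu\wedge e=\lambda\big[2r\,d\Omega+4ir\,d(\xi\wo)\big]+o(1)
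  =\lambda\big[(2r+D^AD^BC_{AB})\,d\Omega-i\,dc\big]+o(1).
\]
Adding $\tb\lambda\,dA$ from \eqref{eq:H} gives
\begin{equation}
  \label{eq:Qinf}
  \lim_{r\to\infty}Q(\lambda,\delta)
  =\frac1{16\pi}\oint\lambda\bar\delta\,(4m\,d\Omega-i\,dc)=O(1).
\end{equation}
In particular the real quantity $Q(\lambda)$ tends to $P[f]$.

Next we integrate \eqref{eq:LV} between $S$ and infinity. From
\eqref{eq:Dlambda},
\[
  i\theta\eta\,dA=\cD\lambda\wedge w
  =\muo\,\wo\wedge(w-\wo)+\half\lambda\,\Gamma\wedge w=O(r^{-p'}),
\]
and so $\eta=O(r^{-1-p'})$. For $\delta$ the same calculation gives only
$\cD\delta\wedge w=O(1)$, so that its $\eta$ is $O(r^{-1})$. Thus the flux of
$Q(\lambda)$ is $O(r^{-1-p})$, and that of $Q(\lambda,\delta)$ is
$O(r^{-p'})$, which is still integrable. Writing $Q_S$ for the value on $S$ we
have
\begin{equation}
  \label{eq:three}
  Q_S(\lambda)=P[f]+O(R^{-p}),\qquad Q_S(\lambda,\delta)=O(1),\qquad
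  Q_S(\delta)=O(R).
\end{equation}
The third estimate comes straight from \eqref{eq:Q}. The second is the
essential one. It is a power of $R$ better than the size of the integrand
suggests, and says that $Q_S$ is almost stationary at $\lambda$.

We cannot find $\lambda$ from the data on $S$, but we can find the
corresponding harmonic of the metric \eqref{eq:unif}. If
$aw=e^{i\phi}F^*\wo$ on $S$, it is
$\tilde\lambda=a^{-1/2}e^{i\phi/2}\lambda\circ F$. By \eqref{eq:est} and
\eqref{eq:close}, $\tilde\lambda-\lambda=O(R^{-p})$. Expanding the quadratic
form and using \eqref{eq:three} gives
\begin{equation}
  \label{eq:Perr0}
  Q_S(\tilde\lambda)=P[f]+O(R^{-p})+O(R^{1-2p})=P[f]+O(R^{-p}).
\end{equation}

It remains to eliminate the spinor. Use the normalized null normal, and write
$f$ for $f\circ F$. For a real one-form $V$ write $V=V_+e+\overline{V_+}\bar
e$. If $V=\chi^{-1}h$ then $h=V_+w+\overline{V_+}\bar w$, and so
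\[
  -h\wedge e=(V_+e-\overline{V_+}\bar e)\wedge w .
\]
Let $\tilde\omega$ be the connection form of $w$. Comparison with
\eqref{eq:codazzi} shows that $i(\tilde\omega-\omega)=V_+e-\overline{V_+}\bar
e$. The $e$-component of \eqref{eq:Dlambda} is therefore
$\mu=\tilde\mu+W_+\tilde\lambda/\theta$, where $\tilde\mu$ is the analogue of
$\muo$ and
\begin{equation}
  \label{eq:W}
  W=\zeta+\chi^{-1}(\dv\chi-d\theta).
\end{equation}
By \eqref{eq:harmonic} we have $4|\tilde\mu|^2=f^*$ and
$(\chi^{-1}df)_+=\overline{\tilde\lambda}\tilde\mu$. Hence
$Q_S(\tilde\lambda)$ equals
\begin{equation}
  \label{eq:Ptilde}
  \tilde P[f]=\frac1{16\pi}\oint_S\Big(f\tb+f^*\theta+2W\cdot\chi^{-1}df
  +\frac{f|W|^2}{\theta}\Big)\,dA ,
\end{equation}
with inner products taken in $\gamma$. This is linear in $f$. We have proved
that \emph{under the assumptions \eqref{eq:H} and \eqref{eq:graph}, for every
translation $f$,}
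\begin{equation}
  \label{eq:Perr}
  \tilde P[f]=P[f]+O(R^{-p}).
\end{equation}

\section{The angular momentum}
\label{sec:angular}

For complex one-forms put
$\langle u,v\rangle=\operatorname{Im}(\bar u\wedge v)$. This two-form is
symmetric in $u$ and $v$ and is unchanged by rotations of the frame. For any
real $2\times2$ matrices,
\begin{equation}
  \label{eq:pair}
  \langle Mw,Nw\rangle=(\tr M\tr N-\tr MN)\,d\tilde A .
\end{equation}
Let $Y$ be, for the moment, any vector field on the sphere of generators. The
symmetric part of the matrix of $\Lie_Yw$ is half the Lie derivative of
$\chi^2$. So for symmetric $M$ an integration by parts gives
\begin{equation}
  \label{eq:HM}
  \oint\langle\Lie_Yw,Mw\rangle=\oint\cH(M)(Y)\,d\tilde A,\qquad
  \cH(M)=\widetilde{\dv}\,M-d\tr M ,
\end{equation}
where the divergence is that of $\chi^2$. In the same way
$\oint\langle\Lie_Ye,w\rangle=\oint h(Y)\,dA$. Since $\Lie_Y\langle
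e,w\rangle$ integrates to zero, it follows that
\begin{equation}
  \label{eq:hB}
  h\,dA=-\cH(B)\,d\tilde A .
\end{equation}

Split $B=b+\hat B$ into its scalar and trace-free parts, and let
$\Sigma=\hat B^2$, which is a scalar. Then $b=O(r)$ and $\hat B=O(1)$. Define
\begin{equation}
  \label{eq:j}
  \Pi=\half B^2-\Sigma=\half(b^2-\Sigma)+b\hat B,\qquad
  j=\zeta\,dA+\cH(\Pi)\,d\tilde A,\qquad I(Y)=\oint j(Y).
\end{equation}
Because $\tr\Pi=\det B$, equation \eqref{eq:HM} shows that $I$ is unchanged by
rescalings of $l$. It also shows that if $\tilde Y$ is a conformal Killing
vector of $\chi^2$, and $2\tilde\psi$ is its divergence in that metric, then
$I(\tilde Y)=\oint(\zeta(\tilde Y)+\tilde\psi)\,dA$. We therefore take
$\tilde Y=F^*Y$ and $\tilde\psi=\psi\circ F$, use the normalized null normal,
and define
\begin{equation}
  \label{eq:Jtilde}
  \tilde J[Y]=\frac1{8\pi}\oint_S\big(\zeta(\tilde Y)+\tilde\psi\big)\,dA
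  =\frac{I_S(\tilde Y)}{8\pi}.
\end{equation}

The purpose of $\Pi$ is to cancel the large terms in $\zeta\,dA$. By
\eqref{eq:beta}, $\zeta=(b-\hat B)(h+\beta)$, while \eqref{eq:hB} reads
$h\,dA=(db-\widetilde{\dv}\hat B)\,d\tilde A$. Also
\[
  \cH(\Pi)=-b\,db+b\,\widetilde{\dv}\hat B+\hat B\,db+\half d\Sigma .
\]
Adding, we find
\begin{equation}
  \label{eq:jsmall}
  j=(b-\hat B)\beta\,dA+\big(\hat B\,\widetilde{\dv}\hat B
  +\half d\Sigma\big)\,d\tilde A=O(r^{2-p'}).
\end{equation}
Together with \eqref{eq:close} this gives
\begin{equation}
  \label{eq:swap}
  I_S(\tilde Y)-I_S(Y)=O(\eps R^{2-p'-p})=O(\eps R^{3(1-p)/2}).
\end{equation}

We now transport $I(Y)$ along the cone, with $Y$ independent of $s$. Let
$\cK=\Lie_Y-i\nu$, where $\nu$ is the imaginary part of the $\wo$-component of
$\Lie_Y\wo$. This operator is covariant under rotations of the frame, commutes
with $\partial_s$, and is skew for $\oint\langle\,,\rangle$. By
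\eqref{eq:pair} it can replace $\Lie_Y$ in \eqref{eq:HM}. Equations
\eqref{eq:constraints}, \eqref{eq:jacobi} and \eqref{eq:hB} then give
\begin{equation}
  \label{eq:Iflux}
  \frac{dI}{ds}=\oint\langle\cK w,Mw\rangle
  +\oint\langle\alpha Bw,\cK(\Pi w)\rangle,\qquad
  Mw:=\partial_s(\Pi w)-e .
\end{equation}
From $\partial_sB=1+B\alpha B$ we compute
\begin{equation}
  \label{eq:M}
  M=\half B\alpha B^2-\tr(\hat BB\alpha B)+\Sigma\,\alpha B,\qquad
  \tr M=-\half(b^2+\Sigma)\tr(\alpha\hat B).
\end{equation}
Every term of the flux contains $\alpha$.

Now let $Y$ be a conformal Killing vector of $q$. Then $\cK\wo=\psi\wo$, and
\[
  \cK w=\psi w+\kappa,\qquad \kappa=(\cK-\psi)(w-\wo)=O(r^{-p}).
\]
For a matrix $N$ write $N_Y=[\cK,N]$. This operation preserves the splitting
into scalar and trace-free parts, and
$\cK(\Pi w)=(\Pi_Y+\psi\Pi)w+\Pi\kappa$. The two terms of \eqref{eq:Iflux}
which contain $\kappa$ are $O(\eps r^{1-2p})$. The others follow from
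\eqref{eq:pair}, on noting that a product of three symmetric trace-free
matrices has zero trace. They are $\psi\tr M\,d\tilde A$ and
\[
  \langle\alpha Bw,(\Pi_Y+\psi\Pi)w\rangle=
  -\Big[\half\big(\psi(b^2+\Sigma)+\Sigma_Y\big)\tr(\alpha\hat B)
  +b^2\tr(\alpha\hat B_Y)\Big]\,d\tilde A .
\]
The terms in $\Sigma$ are $O(\eps r^{-2-p})$, and $2+p\geqslant2p-1$. Hence
\begin{equation}
  \label{eq:Iflux2}
  \frac{dI}{ds}=-\oint b^2\tr\big[\alpha(\hat B_Y+\psi\hat B)\big]\,d\tilde A
  +O(\eps r^{1-2p}).
\end{equation}
This is $O(\eps r^{-p})$. By dominated convergence $I(Y)$ has a limit as $S_1$
recedes, and the limit is the same for level sets of $r$ and of the area
radius.

This limit is $8\pi J[Y]$. Indeed $I(Y)$ differs from the integral in
\eqref{eq:charges} by $\oint\langle\kappa,\Pi w\rangle$. Here
$\Pi=\half b^2+O(r)$, and by \eqref{eq:est}
\[
  \langle\kappa,w\rangle=(\Lie_Y-2\psi)(d\tilde A-d\Omega)=O(r^{-1-p}),
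\]
so that the difference is $O(r^{1-p})$.

Integrating \eqref{eq:Iflux2}, and using \eqref{eq:est} and \eqref{eq:swap},
we obtain the leading error explicitly:
\begin{equation}
  \label{eq:Jlead}
  J[Y]-\tilde J[Y]=-\frac1{16\pi}\oint\int_{r_S}^\infty
  r^2\tr\big[\alpha(C_Y+\psi C)\big]\,dr\,d\Omega+O(\eps R^{3(1-p)/2}),
\end{equation}
where $C_Y$ is the Lie derivative of $C^A{}_B$. In particular, \emph{under the
assumptions \eqref{eq:H} and \eqref{eq:graph}, for every rotation or boost
$Y$,}
\begin{equation}
  \label{eq:Jerr}
  \tilde J[Y]=J[Y]+O(\eps R^{1-p}).
\end{equation}
If $\Psi_0$ vanishes on $\cN$ then $\tilde J$ is exact. If $\Psi_1$ vanishes
too, then $\eta=0$ and $\tilde P$ is also exact. This covers both examples of
section \ref{sec:intro}.

\section{The best possible orders}
\label{sec:best}

Suppose first that we are in the smooth case, and that $k$ derivatives of the
metric are known on $S$. Scale $l$ so that $\theta=2/R$ on $S$, and let $s$ be
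the affine distance from $S$. Let $\tilde P(s)$ and $\tilde J(s)$ be our
integrals on its level sets, with the same three generators marked. By
\eqref{eq:constraints} and \eqref{eq:jacobi}, their first $k-1$ derivatives at
$s=0$ are determined by the data on $S$ and by $\partial_s^i\alpha$ for
$i\leqslant k-2$. So they are available.

Put $y=(R+s)^{-1}$. By \eqref{eq:est} these sections are
$r=a(x)/y+r_0(x)$, with $a$, $a^{-1}$ and $r_0$ of order $O(1)$. Equation
\eqref{eq:tilt} shows that on them $ye$, $w$, $\zeta$ and $\tb$ are smooth in
$y$ down to $y=0$, with uniform bounds. The same is then true of the solution
of \eqref{eq:unif}, and hence of $y^2\tilde P$ and $y^2\tilde J$. But
\eqref{eq:Perr} and \eqref{eq:Jerr} apply to each section, with $R+s$ in place
of $R$. Taylor's theorem therefore gives
\[
  \tilde P=P+y^3G_1(y),\qquad \tilde J=J+y^2G_2(y),
\]
where $G_1$ and $G_2$ have uniformly bounded derivatives. The operator
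$L_i=1+i^{-1}(R+s)\partial_s$ fixes constants and annihilates $y^i$. Thus
Richardson extrapolation yields
\begin{equation}
  \label{eq:higher}
  L_3\cdots L_{k+1}\tilde P\big|_{s=0}=P+O(R^{-k-2}),\qquad
  L_2\cdots L_k\tilde J\big|_{s=0}=J+O(R^{-k-1}),
\end{equation}
the products being empty for $k=1$.

To show that one can do no better we need pairs of space-times which the data
cannot tell apart. Let $w_0$ be an orthonormal coframe of the unit sphere
$(q_0,d\Omega_0)$, with polar coordinates $(\vartheta,\varphi)$. On $S$
prescribe
\begin{equation}
  \label{eq:exdata}
  w=w_0,\qquad e=(R+\half C_0)w_0,\qquad j=j_0,\qquad
  \tb\,dA=(4m_0-2R)\,d\Omega_0 ,
\end{equation}
with $C_0$ (symmetric and trace-free), $j_0$ and $m_0$ independent of $R$.
Equation \eqref{eq:j} then fixes $\zeta$. With $r=R+s$ we compare the cone on
which $\alpha=0$ with the cone on which, in the parallel frame,
\begin{equation}
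  \label{eq:exalpha}
  \alpha=\eps r^{-2-p}\phi(R/r)\,H(x).
\end{equation}
Here $H$ is symmetric and trace-free, and $\phi\geqslant0$ is not identically
zero. We make two choices.
\begin{enumerate}
\item[(a)] Take any $p$, $\eps=1$, and $\phi$ smooth with compact support in
  $(0,1)$.
\item[(b)] Take $p=3$, $\eps=R^{1-k}$ and $\phi(t)=(1-t)^{k-1}$.
\end{enumerate}
Appendix \ref{sec:appb} shows that these cones lie in vacuum space-times and
satisfy our assumptions uniformly in $R$, those of the smooth case for choice
(b). It also shows that the two metrics agree near $S$ for choice (a), and
agree to order $k$ on $S$ for choice (b).

For the mass take $C_0=0$ and $j_0=0$. Let $Z=\half(3\cos^2\vartheta-1)$, and
let $H$ be the trace-free Hessian of $Z$, so that
$2H=\Lie_{DZ}q_0+6Zq_0$. Consider both $m_0=1$ and $m_0=1+Z$. The data are
axisymmetric and symmetric about the equator. In the Bondi frame with these
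symmetries the momentum vanishes, so that the invariant mass is the energy.
When $\alpha=0$ it is $1$ for both values of $m_0$.

With \eqref{eq:exalpha}, equation \eqref{eq:jacobi} shows that $w$ tends to
$(1-\tau H)w_0+O(\tau^2)$, where
\[
  \tau=\eps R^{-p}\int_0^1t^{p-1}\phi(t)\,dt .
\]
To first order the limiting metric is $(1-6\tau Z)$ times the pull-back of
$q_0$ by a diffeomorphism. So the Bondi scaling of the generator is $al$, with
$a=1+3\tau Z+O(\tau^2)$. Now the energy is a sum of terms $Q_S(\lambda)$ and
flux integrals \eqref{eq:LV}. It depends on $m_0$ only through the term
$(16\pi)^{-1}\oint_Sa^{-1}\tb\,dA$. The two perturbed masses therefore differ
from each other by
\begin{equation}
  \label{eq:Mgap}
  \frac1{4\pi}\oint a^{-1}Z\,d\Omega_0=-\tfrac35\tau+O(\tau^2).
\end{equation}
At least one of them differs from the unperturbed value $1$ by a fixed
multiple of $\eps R^{-p}$.

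For the angular momentum take $m_0=1$ and
$j_0=3\sin^2\vartheta\,d\varphi\otimes d\Omega_0$. Let $Y=\partial_\varphi$,
choose $C_0$ not axisymmetric, and put $H=\Lie_YC_0$. When $\alpha=0$ we have
$J[Y]=\tilde J[Y]=1$, and the other five Lorentz charges vanish. The perturbed
cone has the same $\tilde J$, and its shear is $C_0+o(1)$. By \eqref{eq:Jlead}
\begin{equation}
  \label{eq:Jgap}
  J[Y]=1-\frac{\eps R^{1-p}}{16\pi}\Big(\int_0^1t^{p-2}\phi(t)\,dt
  \oint\tr H^2\,d\Omega_0+o(1)\Big).
\end{equation}
The other five charges are $O(\eps R^{1-p})$. Hence the Lorentz invariant
$J_{ab}J^{ab}$ also changes by a fixed multiple of $\eps R^{1-p}$, and the
difference cannot be removed by a change of Lorentz frame.

A recipe returns the same answer for both members of a pair, so on one of them
it is wrong by at least half the difference. We conclude that \emph{within the
class \eqref{eq:H}, no recipe using the metric in an arbitrarily small
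neighbourhood of $S$ has worst-case error $o(R^{-p})$ for the Bondi mass, or
$o(R^{1-p})$ for the angular momentum. In the smooth case no recipe using $k$
derivatives of the metric on $S$ has worst-case error $o(R^{-k-2})$ for the
mass, or $o(R^{-k-1})$ for the angular momentum.} Here the worst case is taken
over cones which obey the assumptions with fixed, sufficiently large,
constants.

\section{Implications for numerical relativity}
\label{sec:numrec}

The cone, the spinors and the Bondi chart were needed only for the proofs. Let
$K_{ij}$ be the extrinsic curvature of the slice $T=\mathrm{const}$, with the
sign for which it is minus half the normal derivative of the metric. Let $v$
be the outward unit normal of $S$ in the slice, and $k_{AB}$ its second
fundamental form. The recipe has three steps.
\begin{enumerate}
\item Form $\chi_0=k_{AB}-K_{AB}$, and solve $a^2\chi_0^2=F^*q$ for $a$ and
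  $F$. This is a Beltrami equation, of the kind already solved when
  characteristic codes are initialized \citep{DaRe26}. The map $F$ supplies
  new angles on $S$.
\item Set
  \[
    \chi=a\chi_0,\qquad \tb=-a^{-1}\gamma^{AB}(k_{AB}+K_{AB}),\qquad
    \zeta_A=K_{Aj}v^j-\partial_A\log a ,
  \]
  and compute $\theta=\tr\chi$ and $W=\zeta+\chi^{-1}(\dv\chi-d\theta)$.
\item Let $\hat x^i$ be the direction cosines of the new angles, and
  $Y_{(i)}$ the rotation vectors. The energy, momentum and angular momentum
  are estimated by
  \begin{align}
    \tilde E&=\frac1{16\pi}\oint_S\Big(\theta+\tb+\frac{|W|^2}{\theta}\Big)
      \,dA,\label{eq:Erec}\\
    \tilde P^i&=\frac1{16\pi}\oint_S\Big[\hat x^i\Big(\tb-\theta
      +\frac{|W|^2}{\theta}\Big)+2W\cdot\chi^{-1}d\hat x^i\Big]\,dA,\\
    \tilde J_i&=\frac1{8\pi}\oint_S\zeta(Y_{(i)})\,dA .
  \end{align}
  The centre of mass charges are \eqref{eq:Jtilde} with $\tilde Y$ the
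  gradient of $\hat x^i$ on the unit sphere and $\tilde\psi=-\hat x^i$.
\end{enumerate}
The errors, each of the best possible order, are as follows.
\begin{center}
\begin{tabular}{llll}
  Fall-off & Data on $S$ & Four-momentum & Lorentz charges\\ \hline
  $\Psi_0=O(r^{-5})$ & $g_{ab}$, $g_{ab,c}$ & $O(R^{-3})$ & $O(R^{-2})$\\
  $\Psi_0=O(r^{-2-p})$, $1<p<3$ & $g_{ab}$, $g_{ab,c}$ & $O(R^{-p})$
    & $O(R^{1-p})$\\
  smooth case, using \eqref{eq:higher} & $k$ derivatives & $O(R^{-k-2})$
    & $O(R^{-k-1})$
\end{tabular}
\end{center}
There is no conflict with the negative conclusion of \citet{DS09} about
$\Psi_1$. They kept two terms of a series for the metric, whereas we use its
actual values on $S$.

To find the energy-momentum radiated between two times one must use the same
frame at both. Like \citet{Helfer10} we compare the cones by means of Jacobi
fields. Suppose that $\scri$ is smooth, that the spheres are as described at
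the end of section \ref{sec:data}, and that $\partial_T$ and $\nabla_Tl$ have
bounded components in the null frame of $S$. Move each marked point along the
worldtube with velocity
\begin{equation}
  \label{eq:drift}
  X=\partial_T-\chi^{-1}(\nabla_Tl)^{\top},
\end{equation}
where $\top$ denotes the part tangent to $S$. Then $\nabla_Xl$ is proportional
to $l$. Extend $X$ as the Jacobi field which joins a marked generator to its
successor. The product $g(X,l)$ is constant, and in a parallel frame
\[
  \partial_r^2X^\top=-\alpha X^\top+O(r^{-4}),
\]
with $X^\top=O(R)$ and $\partial_rX^\top=0$ on $S$. Hence
$\lim X^\top/r=O(R^{-3})$. This limit is the velocity of the end point across
the generators of $\scri$. Over a bounded interval of $T$ the frame therefore
changes by a Lorentz transformation within $O(R^{-3})$ of the identity. The
difference of the two values of $\tilde P$ gives the radiated energy-momentum
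with error $O(R^{-3})$, and no waveform has to be integrated.

Some limitations should be kept in mind. We have established orders of
convergence, but have not computed the constants or made numerical tests. The
integrals involve cancellations between terms of size $R$ or $R^2$, so the
data must be correspondingly accurate. The angular momentum is that of the cut
which $S$ generates, and has the usual dependence on the choice of cut. We
have not estimated the news function or the supermomenta. Finally the lower
bounds concern a single sphere. They apply to the first slice of a
characteristic extraction whose initial data are fitted on that sphere, but
not to later slices, for which the history of the worldtube is known.

\appendix
\section{Computational details}
\label{sec:appa}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We first identify the charges. In a Bondi-Sachs chart the metric is
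\[
  -\mathsf{V}e^{2\mathsf{b}}du^2-2e^{2\mathsf{b}}du\,d\mathsf{r}
  +\mathsf{r}^2\mathsf{h}_{AB}(dx^A-\mathsf{U}^Adu)(dx^B-\mathsf{U}^Bdu),
\]
and in vacuum \citep{FN17}, with $|C|^2=C_{AB}C^{AB}$,
\begin{gather*}
  \mathsf{V}=1-\frac{2m}{\mathsf{r}}+\ldots,\qquad
  \mathsf{b}=-\frac{|C|^2}{32\mathsf{r}^2}+\ldots,\qquad
  \mathsf{h}=q+\frac{C}{\mathsf{r}}+\ldots,\\
  \mathsf{U}^A=-\frac{c^A}{2\mathsf{r}^2}+\frac1{\mathsf{r}^3}
  \Big(-\tfrac23N^A+\tfrac1{16}D^A|C|^2+\half C^{AB}c_B\Big)+\ldots .
\end{gather*}
On $u=0$ take $l=e^{-2\mathsf{b}}\partial_{\mathsf{r}}$ and
$n=2\partial_u-\mathsf{V}\partial_{\mathsf{r}}+2\mathsf{U}^A\partial_A$. The
spheres of constant $\mathsf{r}$ have $dA=\mathsf{r}^2d\Omega$ and
\begin{equation}
  \tb=-\frac{2\mathsf{V}}{\mathsf{r}}+2D_A\mathsf{U}^A,\qquad
  \zeta_A=-\half\mathsf{r}^2e^{-2\mathsf{b}}\mathsf{h}_{AB}
  \partial_{\mathsf{r}}\mathsf{U}^B+\partial_A\mathsf{b}.
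\end{equation}
The affine parameter is $r=\mathsf{r}+O(\mathsf{r}^{-1})$. By \eqref{eq:tilt}
the first formula therefore gives the expansion of $\tb$ in \eqref{eq:H}, with
the usual mass aspect. The second gives
\begin{equation}
  \mathsf{r}^2\zeta_A=-\half\mathsf{r}c_A-\hat N_A+O(\mathsf{r}^{-1}),\qquad
  \hat N_A=N_A-\tfrac1{16}D_A|C|^2-\tfrac14C_{AB}c^B .
\end{equation}
Both $\psi$ and $Y^Ac_A$ integrate to zero, so
$8\pi J[Y]=-\oint Y^A\hat N_A\,d\Omega$. This is the Dray-Streubel charge of
the generator tangent to the cut, in the form given by \citet{FN17}; see also
\citet{GPS22}. We have reversed their sign so that $J[\partial_\varphi]=Ma$
for the Kerr metric.

Next we prove \eqref{eq:LV}. Write $\cD\lambda=\lambda_+e+\lambda_-\bar e$, so
that $\lambda_+=\half\theta\mu$ and $\lambda_-=\sigma\mu+\eta$.
Differentiating $de=i\omega\wedge e$ and comparing with \eqref{eq:codazzi}
gives $i\,\partial_s\omega\wedge e=-h\wedge e$. By \eqref{eq:constraints},
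$\partial_s\zeta=h-\theta\zeta$. Hence
$\partial_s(\zeta-i\omega)\wedge\bar e=-\theta\zeta\wedge\bar e$. Since
$\lambda_+dA=\half i\,\cD\lambda\wedge\bar e$, it follows that
\[
  \partial_s(\lambda_+dA)=\big(\half\theta\lambda_+-\bar\sigma\lambda_-
  -\half\theta\zeta_+\lambda\big)\,dA .
\]
Now $4\theta|\mu|^2dA=16|\lambda_+dA|^2/(\theta\,dA)$ and
$\det\chi=\tfrac14\theta^2-|\sigma|^2$. Therefore
\begin{equation}
  \label{eq:A1}
  \partial_s(4\theta|\mu|^2dA)=\Big[8|\lambda_+|^2+8|\sigma\mu|^2
  -16\re\big(\overline{\sigma\mu}\lambda_-
  +\overline{\lambda_+}\zeta_+\lambda\big)\Big]dA .
\end{equation}
Stokes' theorem, applied to $\bar\lambda(d-\half i\omega)\lambda$ and to
$|\lambda|^2{*\zeta}$, gives
\begin{align*}
  \oint K|\lambda|^2dA&=4\oint\Big(|\lambda_+-\half\zeta_+\lambda|^2
   -|\lambda_--\half\overline{\zeta_+}\lambda|^2\Big)dA,\\
  \oint|\lambda|^2\big(|\zeta|^2-\dv\zeta\big)dA&=4\oint\re\Big[\bar\lambda
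   \big(\overline{\zeta_+}\lambda_++\zeta_+\lambda_-\big)\Big]dA .
\end{align*}
So the last of the constraints \eqref{eq:constraints} yields
\begin{equation}
  \label{eq:A2}
  \frac{d}{ds}\oint\tb|\lambda|^2dA=\oint\Big[8|\lambda_-|^2-8|\lambda_+|^2
  +16\re\big(\overline{\lambda_+}\zeta_+\lambda\big)\Big]dA .
\end{equation}
The integrands of \eqref{eq:A1} and \eqref{eq:A2} add up to
$8|\lambda_--\sigma\mu|^2=8|\eta|^2$, as required.

\section{The comparison cones}
\label{sec:appb}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Here we verify the claims made about \eqref{eq:exdata} and
\eqref{eq:exalpha}. With $r=R+s$, the linear equation \eqref{eq:jacobi} has a
solution
\[
  e=(r+\half C_1)\wo+O(\eps r^{1-p}),\qquad \wo=w_0+O(\eps R^{-p}),\qquad
  C_1=C_0+O(\eps R^{1-p}).
\]
In particular there are no caustics. The identity \eqref{eq:Iflux} holds for
every $Y$, so it determines $\partial_rj$ and shows that
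$\partial_rj=O(r^3\alpha)=O(r^{1-p})$. Since $p>p'$ this gives
$j=O(r^{2-p'})$. Equation \eqref{eq:jsmall} then gives the required bound on
$\beta$, and \eqref{eq:beta} gives $\zeta=\zeta_1/r+O(r^{-p'})$ with
$\zeta_1=O(1)$.

As in section \ref{sec:momentum}, \eqref{eq:Gamma} implies
$\omega-\oo=-{*\zeta}+O(r^{-p'})$. Thus
$(K+\dv\zeta)\,dA=d\oo+O(r^{-p'})$, and the last constraint becomes
\begin{equation}
  \label{eq:B1}
  \partial_r\big(\tb\,dA+2r\,d\oo\big)=O(r^{-p'}).
\end{equation}
The bracket is $O(1)$ on $S$. So $\tb$ has an expansion in $r^{-1}$ and
$r^{-2}$ with bounded coefficients and remainder $O(r^{-1-p'})$. A rescaling
of $r$ by a factor $1+O(\eps R^{-p})$, and a shift by $O(\eps R^{1-p})$, make
the limiting metric round and $C_1$ trace-free. By \eqref{eq:tilt} these
changes preserve the form of the expansions, and we arrive at \eqref{eq:H} and
\eqref{eq:graph}.

For choice (b) put $y=r^{-1}$. Then $r^5\alpha=(R^{-1}-y)^{k-1}H$ is a
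polynomial with bounded coefficients, and \eqref{eq:jacobi} becomes the
regular equation
\[
  \partial_y^2(ye)=-y\,(r^5\alpha)\,(ye),
\]
with bounded data at $y=R^{-1}$. Hence $ye$ is smooth in $y$, uniformly in
$R$. The right-hand sides of the equations for $\partial_rj$ and of
\eqref{eq:B1} are then, in turn, $y^2$ times uniformly smooth functions. So
$j$, $\zeta$ and $\tb$ are uniformly smooth too, and we are in the smooth
case.

Complete the data by giving the ingoing null hypersurface through $S$ zero
shear on $S$ and $\Psi_4=0$ near $S$. Smooth solutions of the constraints on
two intersecting null hypersurfaces have a unique local vacuum development to
their future \citep{Rendall90}. It contains a one-sided neighbourhood of any
compact part of $\cN$ \citep{Luk12}, and by uniqueness these neighbourhoods
fit together. For choice (a) the two sets of data coincide near $S$, and hence
so do the developments.

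For choice (b) use Fermi coordinates based on $S$. The derivatives of the
metric up to order $k$ are fixed by the fundamental forms and normal
connection of $S$, and by the covariant derivatives of the curvature up to
order $k-2$. The Gauss, Codazzi and Ricci equations give $\Psi_1$, $\Psi_2$
and $\Psi_3$ on $S$. The Bianchi identities express each normal derivative of
a Weyl component through tangential derivatives and terms of lower order,
except for the $l$-derivatives of $\Psi_0$ and the $n$-derivatives of
$\Psi_4$. By induction only these are free \citep{Penrose80}. They agree up to
order $k-2$, because $\phi$ has a zero of order $k-1$ at $t=1$. So the two
metrics agree to order $k$ on $S$.

\end{document}
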